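\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbN{\mathbb N}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\CW[1]{\mathcal C^{#1}_{\mathrm{WF}}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\spec{spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
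\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Kimura Operators on Manifolds with Corners: the Exact Range\\
of the Schauder Theory and the Shape of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Mazzeo proved that a generalized Kimura diffusion, whose drift
points inward, has a Schauder theory in the spaces $\CW{k,\gamma}$, and that its
spectrum lies in a conic neighborhood of the negative axis. We find the optimal
form of both statements. With arbitrary lower order terms, which may be complex
matrices, the Schauder theory holds if and only if $k+\gamma/2$ exceeds an
explicit number, obtained by adding the weights of the faces that meet at a
corner. For scalar operators the spectrum always lies inside a parabola.
\end{abstract}

\section{Introduction}

The frequencies of $N+1$ alleles in a large population are commonly modeled by a
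diffusion on the $N$-simplex, generated by
\begin{equation}\label{kim}
L_{\mathrm{Kim}}+V,\qquad
L_{\mathrm{Kim}}=\sum_{i,j=1}^Nx_i(\delta_{ij}-x_j)\pa_{x_i}\pa_{x_j}.
\end{equation}
The vector field $V$ accounts for mutation, migration and selection. This
operator degenerates on the boundary, and the boundary has corners. Particular
classes of such operators were treated by Ethier \cite{Et}, by Athreya, Barlow,
Bass and Perkins \cite{ABBP,BP}, and by Cerrai and Cl\'ement \cite{CC}.

Epstein and Mazzeo \cite{EM} built a theory on every compact manifold with
corners. Their main results, \cite[Theorems 1.4.2--1.4.4]{EM}, assume that the
drift points inward, and make two assertions. First, the heat and resolvent
equations are uniquely solvable in anisotropic H\"older spaces, with no boundary
condition and a gain of two derivatives. Second, the spectrum is discrete and
lies in a conic neighborhood of $(-\infty,0]$; thus $\Im\mu=o(|\mu|)$ along the
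spectrum. Pop \cite{Po} extended the parabolic estimates to H\"older
coefficients and proved smoothing for continuous data, again for inward drift.

We replace the hypothesis on the drift by a necessary and sufficient condition,
and we improve $o(|\mu|)$ to the optimal bound $O(|\mu|^{1/2})$.

\subsection{Kimura Operators}
Let $P$ be a compact manifold with corners with embedded faces, as in
\cite[Chapter 2]{EM}. A point lying on exactly $n$ faces is the origin of a chart
$(x,y)\in S=[0,\infty)^n\times\bbR^m$. Functions take values in $\bbC^d$.

\begin{definition}
A \emph{Kimura operator} on $P$ has, in each such chart, the form
\begin{multline}\label{form}
L=\sum_i\bigl[a_ix_i\pa_{x_i}^2+V_i\pa_{x_i}\bigr]
+\sum_{l,l'}c_{ll'}\pa_{y_l}\pa_{y_{l'}}
+\sum_{i\ne j}a_{ij}x_ix_j\pa_{x_i}\pa_{x_j}\\
+\sum_{i,l}e_{il}x_i\pa_{x_i}\pa_{y_l}+\sum_lV'_l\pa_{y_l}+V''.
\end{multline}
The second order coefficients are complex scalars. At the origin $\Re a_i>0$, and
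the real part of the symmetric matrix $(c_{ll'})$ is positive definite. The
coefficients $V_i,V_l',V''$ are arbitrary complex $d\times d$ matrices. All
coefficients may depend on $t\in[0,T]$.
\end{definition}

The \emph{weight} of the face $\{x_i=0\}$ is the restriction to it of
$B_i=V_i/a_i$. A change of chart multiplies the restrictions of $V_i$ and $a_i$ by
the same positive function, so the weight is invariant.

\begin{definition}
The \emph{threshold} of $L$ is
\[
\kappa(L)=\max\Bigl\{-\Re\zeta:\ \zeta\in\spec\sum_{i\in I}B_i(p,t)\Bigr\}.
\]
The maximum is over $p\in P$, $t\in[0,T]$, and all sets $I$ of faces through $p$.
The empty set is allowed, so $\kappa(L)\ge0$.
\end{definition}

The generalized Kimura diffusions of \cite{EM} are real and scalar, with
$B_i\ge0$. For them $\kappa(L)=0$.

\subsection{Model Problems}
Freezing coefficients at the origin of a chart gives the model operator
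\begin{equation}\label{model}
L_0=\sum_ia_i\bigl[x_i\pa_{x_i}^2+B_i\pa_{x_i}\bigr]+\sum_{l,l'}c_{ll'}\pa_{y_l}\pa_{y_{l'}}.
\end{equation}
On functions of $\rho=\sum_{i\in I}x_i/a_i$ it acts as
$\rho\pa_\rho^2+B_I\pa_\rho$, where $B_I=\sum_{i\in I}B_i$. So it annihilates the
singular function $\rho^{1-B_I}$, and this explains the definition of $\kappa$.
We must show that there is no other obstruction. No maximum principle is
available, and if the $B_i$ do not commute, then the heat kernel is not a
product. Instead we factor the heat operator into the one with zero weights and a
one-sided convolution, whose symbol solves a Fuchsian system.

\subsection{Main Results}
Throughout, $k\in\bbN_0$, $0<\gamma<1$ and $0<T<\infty$. The H\"older spaces are
recalled in Section~\ref{s.spaces}.

\begin{theorem}\label{thmA}
Let $L$ be a Kimura operator with coefficients in $\CW{k,\gamma}(P\times[0,T])$.
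The following are equivalent.
\begin{enumerate}
\item[(a)] $k+\gamma/2>\kappa(L)$.
\item[(b)] For all $g\in\CW{k,\gamma}(P\times[0,T])$ and $f\in\CW{k,2+\gamma}(P)$
there is a unique $u\in\CW{k,2+\gamma}(P\times[0,T])$ with
\begin{equation}\label{ivp}
(\pa_t-L)u=g,\qquad u(\cdot,0)=f.
\end{equation}
\item[(c)] There is a $C$ so that every $u\in\CW{k,2+\gamma}(P\times[0,T])$, with
$g,f$ defined by \eqref{ivp}, satisfies
\[
\|u\|_{k,2+\gamma,T}\le C\bigl(\|g\|_{k,\gamma,T}+\|f\|_{k,2+\gamma}+\|u\|_\infty\bigr).
\]
\end{enumerate}
When they hold, the term $\|u\|_\infty$ can be omitted.
\end{theorem}

Strictly below the threshold, uniqueness fails.

\begin{theorem}\label{thmB}
If $L$ has smooth coefficients and $k+\gamma/2<\kappa(L)$, then the solutions of
\eqref{ivp} in $\CW{k,2+\gamma}(P\times[0,T])$ with $f=0$ and $g=0$ form an
infinite dimensional space.
\end{theorem}

The same number governs the resolvent and the Cauchy problem.

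\begin{theorem}\label{thmC}
Let $L$ have smooth, time independent coefficients and a real principal symbol.
Regard it as an operator on $\CW{k,\gamma}(P)$ with domain $\CW{k,2+\gamma}(P)$.
If $k+\gamma/2\le\kappa(L)$, then its spectrum is $\bbC$. If
$k+\gamma/2>\kappa(L)$, then:
\begin{enumerate}
\item The spectrum is a discrete set $E(L)$, independent of $(k,\gamma)$, and the
eigenfunctions are smooth. For each $\theta<\pi$ there are $C,R$ so that the set
$\{|\arg\mu|\le\theta,\ |\mu|\ge R\}$ misses $E(L)$, and on it
\begin{equation}\label{res}
|\mu|\,\|u\|_{k,\gamma}+\|u\|_{k,2+\gamma}\le C\|(\mu-L)u\|_{k,\gamma}.
\end{equation}
\item For $f\in\CW{k,\gamma}(P)$ and $g=0$, problem \eqref{ivp} has a unique
solution in $\CW{k,\gamma}(P\times[0,T])\cap\cC^\infty(P\times(0,T])$. It continues
holomorphically to $\Re t>0$.
\end{enumerate}
\end{theorem}

Our last theorem strengthens the conclusion of \cite[Theorem 1.4.4]{EM} for every
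operator considered there.

\begin{theorem}\label{thmD}
Let $L$ be as in Theorem~\ref{thmC}, with $d=1$. There is a $C$ so that
\[
E(L)\subset\{\mu:\ (\Im\mu)^2\le C(C-\Re\mu)\}.
\]
\end{theorem}

\begin{remark}
This is optimal even for \eqref{kim}. Take three alleles, with frequencies
$x_0,x_1,x_2$, and the cyclic mutation field $Vx_j=x_{j-1}-x_j$. Let
$\omega=e^{2\pi i/3}$ and $\zeta=\sum\omega^jx_j$. The operator preserves the
polynomials of degree at most $n$, and modulo lower degree it multiplies
$\zeta^n$ by $\mu_n=-n(n-1)+n(\omega-1)$. So $\mu_n$ is an eigenvalue, and
$\Im\mu_n\sim\frac{\sqrt3}2|\mu_n|^{1/2}$.
\end{remark}

\subsection{Applications and Earlier Work}
For parent independent mutation on the $N$-simplex the weights are constants
$\theta_0,\dots,\theta_N$. Negative values occur in work of Pal \cite{Pa}, who
studies a diffusion stopped at the boundary. If all $\theta_i=-\frac12$, then
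$\kappa=N/2$, although each face alone gives only $\frac12$.

Complex drifts also say something about the genuine diffusions. Expansions in a
small mutation rate are used in genetics; see, for example, \cite{BG}. For smooth
data they converge for every value of the rate.

\begin{corollary}\label{cor}
Let $L$ be a smooth Kimura operator, $V$ a smooth vector field, and
$f\in\cC^\infty(P)$. The smooth solution of $\pa_tu=(L+zV)u$, $u(\cdot,0)=f$, is
an entire function of $z$, with values in $\cC^\infty(P\times[0,T])$.
\end{corollary}

For smooth boundaries, degenerate elliptic problems of this general type go back
at least to Bolley and Camus \cite{BC} and, in H\"older spaces, to Goulaouic and
Shimakura \cite{GS}. The idea that enough regularity compensates for an
unfavorable weight is familiar from Melrose's radial point estimates. Vasy
\cite{Va} used it for $x\pa_x^2+b\pa_x+\Delta_y$, with $b$ complex, in Sobolev
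spaces across a smooth hypersurface; see also Zworski \cite{Zw}. These works do
not treat corners.

On a closed manifold, Theorem~\ref{thmD} is the classical Carleman parabola: the
operator is a first order perturbation of a symmetric one. That argument does not
apply here, because $\pa_{x_i}$ is as strong as $x_i\pa_{x_i}^2$. When the weights
are positive or identically zero, weighted $L^2$-spaces remove the transverse
drift, but variable weights then produce logarithmically singular terms
\cite{EM2,EP}. We need no hypothesis on the weights.

Several of our tools are adapted from elsewhere. For $B_i\ge0$ our factorization
is the splitting of a branching process from its immigration \cite{KW}. Shifting
a Bessel index by fractional integration is a device of Sonine, Erd\'elyi and
Kober. Operators of variable order and positive commutators are standard in
microlocal analysis. The passage from parabolic estimates to the resolvent
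follows Dore \cite{Do}.

\subsection{Outline of Text and Notational Conventions}
Section~\ref{s.spaces} concerns the function spaces, and
Sections~\ref{s.model}--\ref{s.est} the model problems.
Theorems~\ref{thmA} and~\ref{thmB} are proved in
Sections~\ref{s.exist}--\ref{s.fail}, Theorem~\ref{thmC} in Section~\ref{s.res},
and Theorem~\ref{thmD} in Section~\ref{s.spec}. The kernel estimates are in the
Appendix.

We write $\sigma=k+\gamma/2$ and $\sigma'=k'+\gamma'/2$. The symbol $\pa^\alpha$
denotes a derivative in $(x,y)$, and $\alpha_x$ is the $x$-part of $\alpha$. For
$f$ defined on $S$ we set $\tilde f(z,y)=f(z_1^2,\dots,z_n^2,y)$, $z\in\bbR^n$,
and $\nabla$ is the gradient in $(z,y)$. A \emph{cube} is a set
$[0,R]^n\times[-R,R]^m$. Constants may depend on $L,k,\gamma$ and $T$.

\section{Degenerate H\"older Spaces}\label{s.spaces}

We use the spaces of \cite[Chapter 6]{EM}, in the formulation of \cite{Po}. Let
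$[f]_\gamma$ be the H\"older semi-norm for the distance
$\sum|\sqrt{x_i}-\sqrt{x_i'}|+|y-y'|$. The norm of $\CW{k,\gamma}$ is
$\|f\|_{k,\gamma}=\sum_{|\alpha|\le k}(\|\pa^\alpha f\|_\infty+[\pa^\alpha f]_\gamma)$.
Set
\[
\cD_1=\{1,\ x_i\pa_{x_i},\ \pa_{y_l}\},\qquad
\cD_2=\{\pa_{x_i},\ \sqrt{x_ix_j}\,\pa_{x_i}\pa_{x_j},\ \sqrt{x_i}\,\pa_{x_i}\pa_{y_l},\
\pa_{y_l}\pa_{y_{l'}}\},
\]
and $\cD=\cD_1\cup\cD_2$. On a cube, $\CW{k,2+\gamma}$ consists of the
$u\in\cC^{k+1}$, of class $\cC^{k+2}$ in the interior, for which
$\|u\|_{k,2+\gamma}=\sum_{D\in\cD,\,|\alpha|\le k}\|D\pa^\alpha u\|_{0,\gamma}$ is
finite. For functions of $t\in[0,T]$ one adds $|t-t'|^{1/2}$ to the distance,
replaces $\pa^\alpha$ by $\pa_t^j\pa^\alpha$ with $2j+|\alpha|\le k$, and adjoins
$\pa_t$ to $\cD$. These norms carry a subscript $T$. The spaces on $P$ are defined
with a finite atlas.

\begin{lemma}\label{even}
On a cube, $u\in\CW{0,2+\gamma}$ if and only if $\tilde u\in\cC^{2,\gamma}$, and
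the norms are equivalent. In this case $\|Du\|_\infty\le C\|\tilde u\|_{\cC^2}$ for
$D\in\cD$, and $x_i\pa_{x_i}^2u=0$ where $x_i=0$.
\end{lemma}
\begin{proof}
For $z\ge0$ we have $\pa_{z_i}=2\sqrt{x_i}\pa_{x_i}$ and
$\pa_{z_i}\pa_{z_j}=4\sqrt{x_ix_j}\pa_{x_i}\pa_{x_j}+2\delta_{ij}\pa_{x_i}$. If
$u\in\CW{0,2+\gamma}$, then $\tilde u$ is $\cC^{2,\gamma}$ on $\{z\ge0\}$, and
$\pa_{z_i}\tilde u=0$ on $\{z_i=0\}$. So its even extension is $\cC^{2,\gamma}$.
The other claims follow from
\begin{equation}\label{avg}
\widetilde{\pa_{x_i}u}(z,y)=\frac12\int_0^1(\pa_{z_i}^2\tilde u)(z_1,\dots,\theta z_i,\dots,z_n,y)\,d\theta.
\end{equation}
\end{proof}

Put $\|u\|_{k,2}=\sum_{|\alpha|\le k}\|\widetilde{\pa^\alpha u}\|_{\cC^2}$. On a
cube we have
\begin{gather}
\|u\|_{k,2}\le C\|u\|_{k,2+\gamma}^{1-\gamma/2}\|u\|_{k,\gamma}^{\gamma/2},\label{interp}\\
\|D\pa^\alpha u\|_{0,\gamma}\le C\|u\|_{k,2}\quad\text{if }D\in\cD_1,\ |\alpha|\le k,
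\text{ or if }D\in\cD_2,\ |\alpha|<k.\label{lower}
\end{gather}
The first is the classical interpolation inequality. In the second,
$D\pa^\alpha u$ involves at most one $(z,y)$-derivative of some
$\widetilde{\pa^{\alpha'}u}$ with $|\alpha'|\le k$. On $P$ we have
$\CW{k,2+\gamma}\subset\CW{k+1,\gamma}$. Both scales of spaces decrease, with
compact inclusions, as $\sigma$ increases.

Since $\pa^\alpha x_i\pa_{x_i}=(x_i\pa_{x_i}+\alpha_i)\pa^\alpha$, the Leibniz
formula gives, for $|\alpha|\le k$,
\begin{equation}\label{leib}
\pa^\alpha Lu=\sum_{D\in\cD,\ |\alpha'|\le|\alpha|}h_{D,\alpha'}\,D\pa^{\alpha'}u,
\qquad h_{D,\alpha'}\in\CW{0,\gamma}.
\end{equation}

It is convenient to ignore regularity in time at first. For a compact interval
$J$ define
\begin{align*}
\cY^{k,\gamma}(J)&=\{g\in\cC(J;\cC^0):\ \sup\nolimits_t\|g(t)\|_{k,\gamma}<\infty\},\\
\cX^{k,\gamma}(J)&=\{u\in\cC^1(J;\cC^0):\ \sup\nolimits_t(\|u(t)\|_{k,2+\gamma}+\|\pa_tu(t)\|_{k,\gamma})<\infty\}.
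\end{align*}
By \eqref{interp},
\begin{equation}\label{time}
\|u(t)-u(t')\|_{k,2}\le C|t-t'|^{\gamma/2}\|u\|_{\cX}.
\end{equation}
In particular $\pa_t-L$ maps $\cX$ to $\cY$.

\begin{lemma}\label{upgrade}
Let $L$ be as in Theorem~\ref{thmA}. If $u\in\cX^{k,\gamma}([0,T])$ and
$g=(\pa_t-L)u$ belongs to $\CW{k,\gamma}(P\times[0,T])$, then
$u\in\CW{k,2+\gamma}(P\times[0,T])$.
\end{lemma}
\begin{proof}
Let $(*_j)$ be the statement that $D\pa_t^j\pa^\alpha u$ is in the parabolic space
$\CW{0,\gamma}$ for $D\in\cD$ and $2j+|\alpha|\le k$. Estimate \eqref{time} gives
$(*_0)$. Assume $(*_0),\dots,(*_j)$. Differentiating \eqref{leib} in $t$ shows that
$\pa_t^{j+1}\pa^\alpha u=\pa_t^j\pa^\alpha(Lu+g)\in\CW{0,\gamma}$ for
$2j+|\alpha|\le k$. This implies $(*_{j+1})$, since each $D$ has order at most two.
\end{proof}

\section{The Model Solution Operators}\label{s.model}

Fix a model operator \eqref{model}. Let $\kappa_0\ge0$ be the largest value of
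$-\Re\zeta$, for $\zeta\in\spec B_I$ and $I\subset\{1,\dots,n\}$.

\subsection{Integer Weights}
For $b\in\bbN_0$ and $\Re\tau>0$, the heat operator of $x\pa_x^2+b\pa_x$ is
\cite[\S5.1]{EM}
\begin{equation}\label{Kb}
K^b_\tau f(x)=e^{-x/\tau}\sum_{j=0}^\infty\frac{(x/\tau)^j}{j!}
\int_0^\infty\frac{s^{j+b-1}e^{-s/\tau}}{\tau^{j+b}\,\Gamma(j+b)}f(s)\,ds,
\end{equation}
where the integral means $f(0)$ if $j+b=0$. Termwise computation gives, for
$f\in\cC^1_b$ and $\Re\xi\ge0$,
\begin{equation}\label{Kid}
\pa_xK^b_\tau f=K^{b+1}_\tau\pa_xf,\qquad
K^0_\tau e^{-\xi x}=\exp\Bigl(-\frac{\xi x}{1+\tau\xi}\Bigr).
\end{equation}
For $b\in\bbN_0^n$, let $\Pi^b_t$ be the product of the $K^{b_i}_{a_it}$, acting in
$x_i$, and of $\exp(t\sum c_{ll'}\pa_{y_l}\pa_{y_{l'}})$. Then
$\pa^\alpha\Pi^0_t=\Pi_t^{\alpha_x}\pa^\alpha$. The next lemma is a variant of
estimates in \cite{EM}, and is proved in the Appendix.

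\begin{lemma}\label{kernel}
For $t>0$ and $j\ge0$ we have
$\|\nabla^j\widetilde{\Pi^b_tf}\|_\infty\le C_{b,j}t^{-j/2}\|f\|_\infty$. If
$j\ge1$, then also
$\|\nabla^j\widetilde{\Pi^b_tf}\|_\infty\le C_{b,j}t^{(\gamma-j)/2}[f]_\gamma$.
\end{lemma}

\subsection{General Weights}
Choose $\omega$ with $\frac\pi2<\omega<\pi-\max|\arg a_i|$. Let $\Omega\subset\bbC$
be the closed sector $\{|\arg(\zeta+\delta)|\le\omega\}$, where $\delta>0$ is so
small that
\begin{equation}\label{sector}
|1+s\zeta|,\ |1+sa_i\zeta|\ge c(1+s|\zeta|)\qquad(\zeta\in\Omega,\ 0\le s\le1).
\end{equation}
For $\xi\in\Omega^n$ let the matrix $Y(s,\xi)$ solve
\begin{equation}\label{fuchs}
\pa_sY=-\sum_i\frac{a_i\xi_i}{1+sa_i\xi_i}B_iY,\qquad Y(0,\xi)=\mathrm{Id},
\end{equation}
and set $M(\xi)=Y(1,\xi)$. Then $M$ is holomorphic near $\Omega^n$, and
$Y(t,\xi)=M(t\xi)$ by scaling.

\begin{lemma}\label{growth}
If $\kappa'>\kappa_0$, then $|M(\xi)|\le C(1+|\xi|)^{\kappa'}$ on $\Omega^n$.
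\end{lemma}
\begin{proof}
Let $I(s)=\{i:s|\xi_i|\ge1\}$. By \eqref{sector}, the fraction in \eqref{fuchs} is
$O(|\xi_i|)$ if $i\notin I(s)$, and is $s^{-1}+O(s^{-2}|\xi_i|^{-1})$ if
$i\in I(s)$. Hence
\[
\pa_sY=\bigl(-s^{-1}B_{I(s)}+R(s)\bigr)Y,\qquad\int_0^1|R(s)|\,ds\le C,
\]
uniformly in $\xi$. Divide $[0,1]$ into at most $n+1$ intervals on which $I(s)$ is
constant. Where $I(s)=\emptyset$, $Y$ is bounded. For each $I\neq\emptyset$ there
is a Hermitian inner product on $\bbC^d$ with
$-\Re\langle B_Iv,v\rangle\le\kappa'|v|^2$. On the corresponding interval
$[s_1,s_2]$, Gronwall's inequality gives
$|Y(s_2)|\le C(s_2/s_1)^{\kappa'}|Y(s_1)|$. These intervals lie in $[1/|\xi|,1]$,
and we multiply the bounds.
\end{proof}

Let $f$ be the restriction to $S$ of a function in $\cC_c^\infty(\bbR^{n+m})$, with
partial Fourier transform $\hat f(\eta,y)$. For $0\le t\le1$ define
\begin{equation}\label{Tt}
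M_tf=(2\pi)^{-n}\int e^{ix\cdot\eta}M(-it\eta)\hat f(\eta,y)\,d\eta,\qquad
T_tf=\Pi^0_tM_tf.
\end{equation}
By \eqref{Kid}, $T_tf$ is a superposition, with a Schwartz amplitude, of the
functions
\[
\exp\Bigl(-\sum_j\frac{\xi_jx_j}{1+ta_j\xi_j}+iy\cdot\eta'-t\sum c_{ll'}\eta'_l\eta'_{l'}\Bigr)Y(t,\xi),
\qquad\xi=-i\eta.
\]
Equation \eqref{fuchs} says exactly that these are annihilated by $\pa_t-L_0$. The
exponent has non-positive real part, and, on cubes, all derivatives grow at most
polynomially in $(\eta,\eta')$. So $T_tf$ is smooth on $S\times[0,1]$, and
\begin{equation}\label{solves}
(\pa_t-L_0)T_tf=0,\qquad T_0f=f.
\end{equation}

\section{H\"older Estimates for the Model Problems}\label{s.est}

In this section we assume that $\sigma>\kappa_0$. We first estimate $M_t$.

Suppose that $q$ is holomorphic near $\Omega^n$, with
$|q(\xi)|\le A(1+|\xi|)^{-\epsilon}$ for some $\epsilon>0$. Orient $\pa\Omega$
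upward and set
\[
\check q(w)=(2\pi i)^{-n}\int_{(\pa\Omega)^n}e^{w\cdot\zeta}q(\zeta)\,d\zeta,\qquad w\in(0,\infty)^n.
\]
On $\pa\Omega$ we have $\Re\zeta_i\le-c(1+|\zeta_i|)$. Therefore
\[
\|\check q\|_{L^1}\le CA\prod_i\int_{\pa\Omega}(1+|\zeta_i|)^{-1-\epsilon/n}|d\zeta_i|\le C_\epsilon A.
\]
By Cauchy's formula, $q$ is the Laplace transform of $\check q$. So the multiplier
with symbol $q(-is\eta)$ is
\[
q(-s\pa_x)f=\int_{(0,\infty)^n}\check q(w)f(x+sw,y)\,dw.
\]
Translation by $w\ge0$ does not increase the distances
$|\sqrt{x_i}-\sqrt{x_i'}|$. Hence
\begin{equation}\label{mult}
\|q(-s\pa_x)\|\le C_\epsilon A\quad\text{on }\cC^0_b(S)\text{ and on }\CW{k,\gamma}(S),\text{ for all }s>0.
\end{equation}

\begin{lemma}\label{split}
For $f$ as in \eqref{Tt} and $0<t\le1$ we can write $M_tf=f_\flat+f_\sharp$, with
\[
\|f_\flat\|_{k,\gamma}\le C\|f\|_{k,\gamma},\qquad\|f_\sharp\|_\infty\le Ct^\sigma\|f\|_{k,\gamma}.
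\]
All norms are taken on $S$.
\end{lemma}
\begin{proof}
Put $r_i=(1+\xi_i)^{-1}$, and define
\[
\phi(\xi)=\prod_i\bigl(1-(1-r_i)^{k+1}\bigr)^{k+1},\qquad\Phi_s=\phi(-s\pa_x).
\]
Then $1-\phi$ is a sum of terms $(1-r_i)^{k+1}=r_i^k(1-r_i)\xi_i^k$, multiplied by
polynomials in $r_1,\dots,r_n$. Moreover
\[
|(1-r_i)(-s\pa_x)h|=\Bigl|\int_0^\infty e^{-w}[h(x,y)-h(x+swe_i,y)]\,dw\Bigr|\le Cs^{\gamma/2}[h]_\gamma.
\]
Taking $h=\pa_{x_i}^kf$, we get
\begin{equation}\label{approx}
\|f-\Phi_sf\|_\infty\le Cs^\sigma\|f\|_{k,\gamma}.
\end{equation}

Choose $\kappa_0<\kappa'<\kappa''<\sigma$, and let
$q_j(\xi)=M(\xi)\phi(2^{-j}\xi)$. By \eqref{sector} and Lemma~\ref{growth},
\[
|q_j(\xi)|\le C(1+|\xi|)^{\kappa'}(1+2^{-j}|\xi|)^{-k-1}\le C2^{j\kappa''}(1+|\xi|)^{\kappa'-\kappa''}
\quad\text{on }\Omega^n.
\]
So the operators $q_j(-t\pa_x)$ have norm at most $C2^{j\kappa''}$ in
\eqref{mult}. With $s_j=2^{-j}t$, dominated convergence in \eqref{Tt} gives
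$M_tf=\lim_jq_j(-t\pa_x)\Phi_{s_j}f$. In particular $M_tf|_S$ depends only on
$f|_S$. Writing the limit as a telescoping series, we obtain
\[
f_\flat=q_0(-t\pa_x)\Phi_tf,\qquad
f_\sharp=\sum_{j\ge0}(q_{j+1}+q_j)(-t\pa_x)\,(\Phi_{s_{j+1}}-\Phi_{s_j})f.
\]
The first is estimated by \eqref{mult}. By \eqref{approx}, the second is at most
$C\sum_j2^{j\kappa''}(2^{-j}t)^\sigma\|f\|_{k,\gamma}$.
\end{proof}

\begin{proposition}\label{duhamel}
Let $Q$ be a cube and $J=[t_1,t_2]$, with $|J|\le1$. There is a linear operator
$\cQ_0$, defined on the $g\in\cY^{k,\gamma}(J)$ on $S$ that are supported in $Q$,
so that $u=\cQ_0g$ solves $(\pa_t-L_0)u=g$, $u(t_1)=0$. On $Q$ it satisfies
\begin{equation}\label{Q0}
\|u\|_{\cX}\le C\|g\|_{\cY},\qquad\sup_t\|u(t)\|_{k,2}\le C|J|^{\gamma/2}\|g\|_{\cY},
\end{equation}
with $C$ independent of $J$.
\end{proposition}
\begin{proof}
We claim that, for $f$ as in \eqref{Tt}, $|\alpha|\le k$ and $0<t\le1$,
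\begin{equation}\label{smooth}
\|\pa^\alpha T_tf\|_\infty\le C\|f\|_{k,\gamma},\qquad
\|\nabla^j\widetilde{\pa^\alpha T_tf}\|_\infty\le Ct^{(\gamma-j)/2}\|f\|_{k,\gamma}\quad(j=1,2,3).
\end{equation}
For the part $\pa^\alpha\Pi^0_tf_\flat=\Pi_t^{\alpha_x}\pa^\alpha f_\flat$ this is
Lemma~\ref{kernel}. For $\Pi^0_tf_\sharp$, formula \eqref{avg} shows that each
$\pa_{x_i}$ costs two $z$-derivatives. The first bound of Lemma~\ref{kernel} then
gives the factor $t^{\sigma-|\alpha|-j/2}\le t^{(\gamma-j)/2}$, for $0\le j\le3$.

If $g$ is smooth with compact support, set $u(t)=\int_{t_1}^tT_{t-s}g(s)\,ds$. By
\eqref{solves} this solves the equation. Integrating \eqref{smooth} gives the
second bound in \eqref{Q0}. At two points a distance $\varrho$ apart, the values of
$\nabla^2\widetilde{\pa^\alpha u}$ differ by at most
\[
C\|g\|_{\cY}\int_0^1\min\bigl(s^{\gamma/2-1},\ \varrho\,s^{(\gamma-3)/2}\bigr)\,ds\le C\varrho^\gamma\|g\|_{\cY}.
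\]
With Lemma~\ref{even} and the equation, this gives the first bound.

For general $g$, extend it to be constant in $t$ on each side of $J$, and mollify,
using only translations by $w\ge0$ in $x$. We get smooth $g_\nu$, with uniformly
bounded supports, so that $\|g_\nu\|_{\cY}\le\|g\|_{\cY}$ and $g_\nu\to g$ in
$\cY^{k,\gamma'}$ for $\gamma'<\gamma$. Take $\gamma'$ with $k+\gamma'/2>\kappa_0$.
The solutions converge in $\cX^{k,\gamma'}$, and the limit inherits \eqref{Q0}.
\end{proof}

\section{Existence of Solutions}\label{s.exist}

We prove that (a) implies (b) in Theorem~\ref{thmA}. We must show that the bounded
map
\[
\mathcal H_L:\CW{k,2+\gamma}(P\times[0,T])\to\CW{k,\gamma}(P\times[0,T])\times\CW{k,2+\gamma}(P),
\qquad u\mapsto((\pa_t-L)u,\,u(0)),
\]
is bijective. The estimate (c), without $\|u\|_\infty$, follows from (b) by the
open mapping theorem.

\subsection{The Parametrix Construction}
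Fix $t_0\in[0,T]$. Below, $J$ is any closed subinterval of
$[t_0-\delta,t_0+\delta]\cap[0,T]$. For $p\in P$, take a cube $Q$ in a chart with
origin $p$, and let $L_0$ be the model at $(p,t_0)$. It has
$\kappa_0\le\kappa(L)<\sigma$. Let $0\le\chi\le1$ be smooth, supported in $Q$, and
equal to $1$ near $p$.

Expand $\pa^\alpha[\chi(L-L_0)v]$ as in \eqref{leib}. Consider a term with
$D\in\cD_2$ and $|\alpha'|=k$. Its coefficient is $\chi$ times a continuous function
that vanishes at $(p,t_0)$. For the mixed second derivatives this is due to a spare
factor $\sqrt{x_ix_j}$ or $\sqrt{x_i}$. All other terms are covered by
\eqref{lower}. So, given $\epsilon>0$, we can shrink $\supp\chi$ and $\delta$ to get
\[
\|\chi(L-L_0)v\|_{k,\gamma}\le\epsilon\|v\|_{k,2+\gamma}+C_\chi\|v\|_{k,2}\qquad(t\in J).
\]
By \eqref{Q0}, the operator $R=\chi(L-L_0)\cQ_0$ has norm at most
$C\epsilon+CC_\chi\delta^{\gamma/2}$ on the functions in $\cY(J)$ supported in $Q$.
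Choose $\epsilon$, then $\chi$, then $\delta$, so that this is at most $\frac12$.
Then $\cQ_p=\cQ_0(1-R)^{-1}$ satisfies \eqref{Q0}, and $(\pa_t-L)\cQ_pg=g$ on the
interior $U_p$ of $\{\chi=1\}$.

Cover $P$ by finitely many $U_p$, and take a subordinate partition of unity
$\varphi_p$. Let $\psi_p\in\cC_c^\infty(U_p)$ equal $1$ on $\supp\varphi_p$. Then
\[
(\pa_t-L)\sum_p\psi_p\cQ_p(\varphi_pg)=g-\sum_p[L,\psi_p]\cQ_p(\varphi_pg).
\]
Each $[L,\psi_p]$ is a combination of elements of $\cD_1$, with coefficients in
$\CW{k,\gamma}$. By \eqref{lower} and \eqref{Q0}, the last sum has norm at most
$C\delta^{\gamma/2}\|g\|_{\cY}$. For small $\delta$, a Neumann series therefore
solves the equation in $\cX(J)$ with zero initial value. An initial value
$f\in\CW{k,2+\gamma}(P)$ is handled by solving for $u-f$, with right side $g+Lf$.

By compactness, $[0,T]$ is a union of finitely many consecutive intervals $J$ of
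this kind. We solve on them in turn. The equation shows that $\pa_tu$ is
continuous at the junctions. By Lemma~\ref{upgrade}, $\mathcal H_L$ is surjective.

\subsection{Uniqueness}\label{s.uniq}
Patch together the second order parts of \eqref{form} with a partition of unity.
This gives a scalar Kimura operator $L'$ with the principal symbol of $L$, with
zero weights, and with $L'1=0$. Set
\begin{equation}\label{path}
L^\theta=L'+\theta(L-L'),\qquad\text{so that}\quad\kappa(L^\theta)=\theta\kappa(L)\quad(\theta\ge0).
\end{equation}
Join $L$ to $L'$ by \eqref{path}, and $L'$ to its real part $L''$ by a segment. The
threshold stays below $\sigma$, so $\mathcal H$ is surjective along the whole path.

The operator $L''$ obeys the maximum principle. Indeed, let a real
$v\in\CW{0,2+\gamma}(P)$ have a maximum at $p$. By Lemma~\ref{even}, in a chart with
origin $p$ only the $y$-derivatives contribute to $L''v(p)$. So $L''v(p)\le0$.
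Applying this to $u-\epsilon t$ in the usual way shows that $\mathcal H_{L''}$ is
injective.

Along a norm continuous path of surjections, the invertible ones form an open
set. They also form a closed set. For near a given surjection the open mapping
theorem holds with a uniform constant, so the inverses are uniformly bounded.
Hence $\mathcal H_L$ is bijective.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
On a disc $|z|<R$ the thresholds $\kappa(L+zV)$ are bounded. For every large $k$,
the maps $\mathcal H_{L+zV}$ are invertible there, and are affine in $z$. Their
inverses are holomorphic, and by uniqueness the solution does not depend on $k$.
\end{proof}

\section{Failure Below the Threshold}\label{s.fail}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We construct a singular approximate solution whose error is regular enough to be
removed by Section~\ref{s.exist}. Write $\kappa=\kappa(L)$, and fix
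$0<\epsilon<\frac12$ with $\sigma<\kappa-\epsilon$. Put $\nu=1+\kappa-\epsilon$.
The interval $(\kappa,\nu)$ has length greater than $\frac12$, so it contains a
number $\sigma'=k'+\gamma'/2$.

Take $(p,t_0,I)$ at which $\kappa$ is attained. Move $(p,t_0)$ slightly, so that
$0<t_0<T$ and $p$ lies on the faces in $I$ and on no others. In a chart with origin
$p$ put
\[
B(y,t)=\sum_{i=1}^nB_i(0,y,t),\qquad\rho=\sum_{i=1}^n\frac{x_i}{a_i(0,y,t)}.
\]
Near $(p,t_0)$ we have $\Re\rho\ge c|x|$. The matrix $B(0,t_0)$ has an eigenvalue
$\zeta_0$, with eigenvector $v_0$, such that
$-\kappa\le\Re\zeta_0<-\kappa+\epsilon$. For $s\ge1$ and $(y,t)$ near $(0,t_0)$
define
\[
v(s,y,t)=\frac1{2\pi i}\oint s^\zeta(\zeta-B(y,t))^{-1}v_0\,d\zeta,
\]
where the contour is a small circle about $\zeta_0$. Then $s\pa_sv=Bv$, and every
$(y,t)$-derivative of $v$ is $O(s^{-\kappa+\epsilon})$. Let $\chi(x,y,t)$ be a smooth
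cutoff with small support, equal to $1$ near $(0,0,t_0)$. Set
\[
w=\chi\,e^{-s\rho}s^{-2}v,\qquad U=\int_1^\infty w\,ds.
\]

Let $\mathcal A$ be the class of functions $w'$, supported in $\supp\chi$, with
\[
|\pa_x^\alpha\pa_{y,t}^{\alpha'}w'|\le C_{\alpha,\alpha',j}\,s^{|\alpha|-1-\nu}(1+s|x|)^{-j}
\quad\text{for all }\alpha,\alpha',j.
\]
It contains $w$. It is preserved by $\pa_t$, $\pa_{y_l}$, $x_j\pa_{x_i}$, and
multiplication by smooth functions. A $z$-derivative costs a factor $s^{1/2}$, so
interpolation gives, for $w'\in\mathcal A$,
\[
\|w'\|_{k',\gamma'}\le Cs^{\sigma'-1-\nu},\qquad\|w'\|_{k,2+\gamma}\le Cs^{\sigma-\nu}.
\]
Both bounds are integrable. Thus
$\int_1^\infty w'\,ds\in\cY^{k',\gamma'}\cap\cX^{k,\gamma}$.

Let $L_\perp=\sum_ia_i(0,y,t)[x_i\pa_{x_i}^2+B_i(0,y,t)\pa_{x_i}]$. The operators
$L-L_\perp$ and $[L_\perp,\chi]$ are built from those just listed. Also
\[
L_\perp(e^{-s\rho}s^{-2}v)=(\rho-s^{-1}B)e^{-s\rho}v=-\pa_s(e^{-s\rho}v).
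\]
Hence, for some $w'\in\mathcal A$,
\[
g:=(\pa_t-L)U=-\chi e^{-\rho}v(1,y,t)+\int_1^\infty w'\,ds\in\cY^{k',\gamma'}.
\]
Since $\sigma'>\kappa$, Section~\ref{s.exist} provides $U'\in\cX^{k',\gamma'}$ with
$(\pa_t-L)U'=g$ and $U'(0)=0$. Then $u=U-U'\in\cX^{k,\gamma}$ solves \eqref{ivp}
with zero data. By Lemma~\ref{upgrade}, $u\in\CW{k,2+\gamma}(P\times[0,T])$.

We check that $u(t_0)\notin\CW{k',2+\gamma'}(P)$. At time $t_0$, on the $x_1$-axis,
$v=s^{\zeta_0}v_0$. Since $\Re\zeta_0+k'>-\gamma'/2$, as $x_1\to0$ we have
\[
|x_1\pa_{x_1}^{k'+2}U|=c\,x_1\Bigl|\int_1^\infty e^{-sx_1/a_1}s^{\zeta_0+k'}ds\Bigr|
\sim c'x_1^{-\Re\zeta_0-k'},\qquad c'>0.
\]
This is not $O(x_1^{\gamma'/2})$, as Lemma~\ref{even} would require.

Finally, repeat the construction at distinct times $t_1,t_2,\dots$ near $t_0$, with
cutoffs having disjoint supports in $t$. The $i$th solution fails to lie in
$\CW{k',2+\gamma'}(P)$ at time $t_j$ exactly when $i=j$. So these solutions are
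linearly independent.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
It remains to show that (c) implies (a). Suppose that (c) holds and
$\sigma\le\kappa(L)$. Take $\theta$ slightly larger than $1$ in \eqref{path}, and
mollify the coefficients of $L^\theta$ in charts. For any $\epsilon>0$ we obtain a
smooth Kimura operator $L_*$ with $\kappa(L_*)>\sigma$, whose coefficients are
uniformly within $\epsilon$ of those of $L$, along with their derivatives
$\pa_t^j\pa^\alpha$, $2j+|\alpha|\le k$. By the Leibniz formula,
\[
\|(L-L_*)u\|_{k,\gamma,T}\le C\epsilon\|u\|_{k,2+\gamma,T}+C_*|u|,
\]
where $|u|$ is the sum of the sup-norms that occur in $\|u\|_{k,2+\gamma,T}$. The
Arzel\`a--Ascoli theorem gives
$C_*|u|\le\epsilon\|u\|_{k,2+\gamma,T}+C_*'\|u\|_\infty$. So for small $\epsilon$,
(c) holds for $L_*$. The null-space of $\mathcal H_{L_*}$ then has a compact unit
ball, which contradicts Theorem~\ref{thmB}.
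\end{proof}

\section{The Resolvent Operator}\label{s.res}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\sigma>\kappa(L)$, and for the moment allow a complex principal symbol. Given
$f\in\CW{k,\gamma}(P)$, use Theorem~\ref{thmA} to solve
\begin{equation}\label{w}
(\pa_t-L)w=f,\qquad w(0)=0.
\end{equation}
Put $R_\mu f=\mu\int_0^1e^{-\mu t}w(t)\,dt$. An integration by parts gives
\[
(\mu-L)R_\mu f=f-e^{-\mu}(f+\mu w(1)).
\]
If $|\arg\mu|\le\theta/2$, then $\|R_\mu f\|_{k,2+\gamma}\le C\|f\|_{k,\gamma}$, and
the error term has small norm for large $|\mu|$. So $\mu-L$ has a uniformly bounded
right inverse. It is also injective for large $\Re\mu$: if $Lu=\mu u$ and $u\ne0$,
then Theorem~\ref{thmA}, applied to $e^{\mu t}u$, gives $e^{\Re\mu}\le C$. Since
$\mu u=Lu+(\mu-L)u$, we get \eqref{res} in this sector.

If the symbol of $L$ is real, then $e^{\pm i\theta/2}L$ are Kimura operators with the
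same weights. Applying the above to them proves \eqref{res} for
$|\arg\mu|\le\theta$. The resolvent is compact, so the spectrum is a discrete set of
eigenvalues.

Suppose that $u\in\CW{k,2+\gamma}$ and $Lu\in\CW{k+1,\gamma}$. Then
$(\mu_0-L)u\in\CW{k+1,\gamma}$. Taking $\mu_0$ in the resolvent sets for both $k$
and $k+1$, we find that $u\in\CW{k+1,2+\gamma}$. Iterating,
$\bigcap_j\operatorname{Dom}L^j=\cC^\infty(P)$. This proves part 1.

For part 2, take $\gamma'<\gamma$ with $k+\gamma'/2>\kappa(L)$. By \eqref{res}, $L$
is sectorial on $\CW{k,\gamma'}(P)$. It defines a semi-group $e^{tL}$, holomorphic
in $\Re t>0$, with range in $\bigcap_j\operatorname{Dom}L^j$, and strict solutions
are given by the variation of constants formula \cite[Chapters 2 and 4]{Lu}. The
solution of \eqref{w} is strict in this space. So
$e^{tL}f=\pa_tw\in\CW{k,\gamma}(P\times[0,T])$, and this is the required solution.
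Any other solution satisfies $u(t)=e^{(t-s)L}u(s)$, with $u(s)\to f$ in
$\CW{k,\gamma'}$ as $s\to0$. This gives uniqueness.

Now let $\sigma<\kappa(L)$. The construction of Section~\ref{s.fail}, without the
variable $t$, gives $U\in\CW{k,2+\gamma}\setminus\CW{k',2+\gamma'}$ with
$U,LU\in\CW{k',\gamma'}$. For $\mu\notin E(L)$, subtract from $U$ the solution in
$\CW{k',2+\gamma'}$ of $(\mu-L)U'=(\mu-L)U$. The result is an eigenfunction. So
every $\mu\in\bbC$ is an eigenvalue. Finally, if $\sigma=\kappa(L)$ and $\mu-L$ were
invertible, then $\mu-L^\theta$ would be invertible for $\theta$ slightly larger
than $1$ in \eqref{path}. We have just excluded this.
\end{proof}

\section{The Location of the Spectrum}\label{s.spec}

We now prove Theorem~\ref{thmD}. Let $Lu=\mu u$, with $u\ne0$ smooth, and put
$\lambda=|\mu|^{1/2}$ and $h=1/\lambda$. By Theorem~\ref{thmC} it is enough to show
that $|\Im\mu|\le C\lambda$ when $\lambda$ is large. We conjugate $L$, by fractional
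derivatives of variable order, to a symmetric operator plus an error. The error has
size $\lambda$ up to logarithms, and a commutator estimate removes the logarithms.

We may assume that $P$ has at least one face, the other case being classical. Fix a
smooth positive density on $P$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
refer to $L^2(P)$, and let $H^s$, $s\ge0$, be the ordinary Sobolev spaces. Only
finitely many $s$ are used, and $h$ is taken small in terms of them.

\subsection{A Symmetric Operator}
Let $\cK_0=\cC^\infty(P)$. Let $\cK_1$ consist of the smooth first order operators
that are tangent to every face. Let $\cK_2$ consist of all smooth operators of the
form \eqref{form}, with no positivity condition; it contains every first order
operator. Inspection of \eqref{form} shows that $[\cK_0,\cK_2]\subset\cK_1$ and
$[\cK_1,\cK_2]\subset\cK_2$.

Let $L_1$ be the divergence form operator with the principal symbol of $L$. The
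symbol annihilates the conormals to the faces, so $L_1$ is symmetric on $H^2$. All
of its weights equal $1$.

\begin{lemma}\label{L2}
For $w\in H^2$, $D_2\in\cK_2$ and $D_1\in\cK_1$,
\[
\|D_2w\|\le C(\|L_1w\|+\|w\|),\qquad\|D_1w\|^2\le C\|w\|(\|L_1w\|+\|w\|).
\]
\end{lemma}
\begin{proof}
In a chart put $x_i=|\omega_i|^2$, with $\omega_i\in\bbR^2$. This preserves Lebesgue
measure up to a constant. It turns $x_i\pa_{x_i}^2+\pa_{x_i}$ into
$\frac14\Delta_{\omega_i}$, and $x_i\pa_{x_i}$ into
$\frac12\omega_i\cdot\pa_{\omega_i}$. As its weights are $1$, $L_1$ lifts to a smooth
operator that is elliptic near the origin. Elements of $\cK_1$ lift to first order
operators. Also $2\pa_{x_i}w$ is the second derivative of the lift of $w$ in the unit
direction orthogonal to $\omega_i$ in $\bbR^2$. So $|D_2w|$ is bounded by derivatives
of the lift of order at most two. Now use the interior $H^2$-estimate and
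interpolation.
\end{proof}

\subsection{Changing the Weights}
From now on $i$ labels the faces $\Sigma_i$ of $P$. There are defining functions
$\rho_i$, and vector fields $Z_i^0$ defined near $\Sigma_i$, with $Z_i^0\rho_i=1$,
and with $Z_i^0\rho_j=0$ and $[Z_i^0,Z_j^0]=0$ on the overlaps for $j\ne i$
\cite[\S1]{AM}. Take a cutoff $\chi$ with small support, equal to $1$ near $0$, and
set
\[
Z_i=\chi(\rho_i)Z_i^0,\qquad X_i=Z_i+\tfrac12\operatorname{div}Z_i,\qquad A_i=-hX_i.
\]
The $X_i$ commute. The forward flow of $Z_i$ maps $P$ into itself. Composition with
it, times the square root of its Jacobian, defines $e^{sX_i}$ for $s\ge0$. This is a
contraction on $L^2$, and has norm at most $Ce^{Cs}$ on each Sobolev space.

Let $a_i>0$ be a smooth function on $P$ that agrees on $\Sigma_i$ with the
coefficient $a_i$ of \eqref{form}, in charts where $x_i=\rho_i$. Let $\beta_i$ be a
smooth function with
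\[
\beta_i=1-B_i\text{ on }\Sigma_i,\qquad Z_i\beta_i=0\text{ on }P.
\]
When only one face is involved we omit the index.

Say that a family of operators is $O(h^J)$ \emph{with loss} $\nu$ if its norm from
$H^{s+\nu+\epsilon}$ to $H^s$ is $O(h^J)$ as $h\to0$, for all $s\ge0$ and
$\epsilon>0$. For $t\ge1$ put $R_t=(t+A)^{-1}=\int_0^\infty e^{-ts}e^{hsX}ds$, and
\[
r=R_1,\qquad r^{1/2}=\frac1\pi\int_1^\infty(t-1)^{-1/2}R_t\,dt,\qquad
\ell=\log(1+A)=\int_1^\infty(t^{-1}-R_t)\,dt.
\]
We have $\|R_t\|\le C/t$ on $H^s$, and $t^{-1}-R_t=t^{-1}R_tA$. By interpolation,
$\ell$ is $O(1)$ with loss $0$. Fix an integer $\nu_0\ge1+\max|\beta|$. For
$|\theta|\le1$ define
\[
W^\theta=(1+A)^{\theta\beta}=\frac1{\Gamma(\nu_0-\theta\beta)}
\int_0^\infty s^{\nu_0-\theta\beta-1}e^{-s}e^{hsX}(1+A)^{\nu_0}\,ds.
\]
This is $O(1)$ with loss $\nu_0$. Since $\beta$ is constant on each flow line, the
usual rules for complex powers apply. Thus $W^{-\theta}$ is the inverse of
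$W^\theta$, and $\pa_\theta W^\theta=GW^\theta=W^\theta G$, where
$G=\ell\beta=\beta\ell$. Let $W$ be the product of the $W_i^1$ over all faces, in
some order.

Let $\cP$ be the commutative algebra of polynomials in all the $r_i$ and $\ell_i$.
Call an operator \emph{basic} if it has the form
\begin{equation}\label{basic}
h^jqD,\qquad q\in\cP,\quad D\in\cK_e,\quad e\in\{0,1,2\},\quad j\ge e-1.
\end{equation}
Let $\cF$ be the class of families $E$ with the following property: there is a
$\nu$ so that, for every $J$, $E$ is a finite sum of basic operators and a remainder
that is $O(h^J)$ with loss $\nu$.

\begin{proposition}\label{conj}
The class $\cF$ is preserved by left and right multiplication by smooth functions.
Moreover
\begin{gather}
WLW^{-1}\in L_1+\cF,\label{c1}\\
[L_1,\,r_i^{1/2}a_i^{-1}]\in-\tfrac\lambda2(1+A_i)^{1/2}+r_i^{1/2}\cF.\label{c2}
\end{gather}
\end{proposition}
\begin{proof}
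\emph{Step 1: expansions.} Let $D$ be a differential operator of order at most two.
Iterating the identity $DR_t=R_tD+R_t[A,D]R_t$ gives
\[
DR_t=\sum_{j<J}R_t^{j+1}\ad_A^jD+R_t^J(\ad_A^JD)R_t.
\]
Put $D^{(j)}=r^j\ad_A^jD=(-h)^jr^j\ad_X^jD$. Setting $t=1$, or integrating in $t$,
we get
\begin{equation}\label{exp}
[D,r]\sim r\sum_{j\ge1}D^{(j)},\qquad[\ell,D]\sim\sum_{j\ge1}\frac{D^{(j)}}j,\qquad
[D,r^{1/2}]\sim r^{1/2}\sum_{j\ge1}c_jD^{(j)},
\end{equation}
with $c_1=\frac12$. The remainders after $J-1$ terms are $O(h^J)$, with loss equal to
the order of $D$. By induction on the degree of $q\in\cP$, it follows that for a
smooth function $\phi$
\begin{equation}\label{fn}
[\phi,q]\sim\sum_{j\ge1}h^j\cdot(\text{finite sums of terms }q'\phi',\ q'\in\cP,\ \phi'\in\cK_0),
\end{equation}
with loss $0$. This proves the first assertion.

\emph{Step 2: the terms $D^{(j)}$.} If $D$ has order at most one, then
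$\ad_X^jD\in\cK_2$, so $D^{(j)}$ is basic. For general $D\in\cK_2$ we claim that
\[
\ad_X^jD=X^2\phi_j+XD_{1,j}+D_{2,j},\qquad\phi_j\in\cK_0,\ D_{1,j}\in\cK_1,\ D_{2,j}\in\cK_2.
\]
Away from the face $\Sigma$ this holds because $[\cK_1,\cK_2]\subset\cK_2$. Near
$\Sigma$, use coordinates in which $\rho=x_1$ and $Z=\pa_{x_1}$, and differentiate
the coefficients in \eqref{form}. If $D$ has the principal symbol of $L$, this
computation shows that we may take $\phi_1=a$. Since $-hrX=1-r$,
\[
D^{(j)}=(-h)^{j-1}r^{j-1}(1-r)(X\phi_j+D_{1,j})+(-h)^jr^jD_{2,j}.
\]
As $X\phi_j\in\cK_2$, this is a sum of basic operators if $j\ge2$. For $j=1$ we use
$(1-r)X=X+h^{-1}(1-r)$, and find that $D^{(1)}-X\phi_1$ is such a sum.

By \eqref{exp}, $[L_1,r^{1/2}]\in r^{1/2}(\frac12Xa+\cF)$. Also
$[L_1,a^{-1}]\in\cK_1$ and $X=\lambda-\lambda(1+A)$. This proves \eqref{c2}.

\emph{Step 3: commutators with $G$.} We have
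\begin{equation}\label{adG}
[G,D]=\ell[\beta,D]+[\ell,D]\beta,\qquad[G,qD]=\ell[\beta,q]D+q[G,D].
\end{equation}
By Step 2, $[G,D]\in\cF$ if $D$ has order at most one, and
$[G,D]\in\phi_1\beta X+\cF$ if $D\in\cK_2$. Now consider a basic operator
\eqref{basic}. If $e=0$, use \eqref{fn}. If $e=1$, then $j\ge0$. If $e=2$, then
$j\ge1$, and $h^jq\phi_1\beta X$ is basic. In each case \eqref{adG} shows that its
commutator with $G$ lies in $\cF$. So $\ad_G\cF\subset\cF$, and $\ad_G$ does not
increase a loss $\nu\ge2$.

Formulas \eqref{exp}, \eqref{fn} and \eqref{adG} also show that each application of
$\ad_G$ to a term $h^jqD$ either lowers the order of $D$ or raises the power of $h$.
Hence $\ad_G^J(h^jqD)$ is $O(h^{J+j-2})$, with loss $2$.

\emph{Step 4: conjugation.} For $E=h^jqD$, Taylor's formula gives
\[
W^1EW^{-1}=\sum_{j'<J}\frac{\ad_G^{j'}E}{j'!}
+\int_0^1\frac{(1-\theta)^{J-1}}{(J-1)!}W^\theta(\ad_G^JE)W^{-\theta}\,d\theta,
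\]
where all the operators $W^\theta$ belong to one face. The integral is
$O(h^{J+j-2})$ with loss $2\nu_0+2$, which is independent of $J$. Therefore
conjugation by $W_i^1$ preserves $\cF$. It takes any $D\in\cK_2$ with the principal
symbol of $L$ into $D+a_i\beta_iX_i+\cF$. Treating the faces in turn gives
\[
WLW^{-1}\in L+\sum_ia_i\beta_iX_i+\cF.
\]
The differential operator on the right has weights $B_i+\beta_i=1$. So it differs
from $L_1$ by an element of $\cK_1\subset\cF$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
\emph{Step 1: rough bounds.} For large $k$, \eqref{res} gives
$\|u\|_{k+1,\gamma}\le C\lambda^2\|u\|_{k,\gamma}$. Interpolating the right side
between $\CW{k+1,\gamma}$ and $L^2$, we get $\|u\|_{H^s}\le C\lambda^{N_s}\|u\|$ for
every $s$, with some $N_s$. Let $v=Wu$. The operators $W^{\pm1}$ are uniformly
bounded from $H^{s+\nu}$ to $H^s$, for some $\nu$. Therefore
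\[
\|u\|^2\le C\|v\|_{H^\nu}^2\le C\|v\|\,\|v\|_{H^{2\nu}}\le C\lambda^{N_{3\nu}}\|v\|\,\|u\|.
\]
So $v\ne0$. We normalize $\|v\|=1$, and then, with new exponents,
\begin{equation}\label{temp}
\|v\|_{H^s}\le C\lambda^{N_s}.
\end{equation}
By \eqref{c1},
\begin{equation}\label{veq}
L_1v=\mu v+E_0v,\qquad E_0\in\cF.
\end{equation}

Let $E\in\cF$. The loss in its remainder does not depend on $J$. So by \eqref{temp}
we can choose $J$ to make the remainder, applied to $v$, bounded in $L^2$. Thus $Ev$
is a bounded term plus finitely many terms $qw$, where $w=h^jDv$ is as in
\eqref{basic}. Put $\mathcal N=\|L_1v\|+\lambda^2$. Lemma~\ref{L2} gives
$\|w\|\le Ch\mathcal N$. For small $\epsilon$, \eqref{temp} then gives
\[
\|qw\|\le C\|w\|^{1-\epsilon}\|w\|_{H^1}^\epsilon\le Ch^{1/2}\mathcal N.
\]
By \eqref{veq}, $\mathcal N\le2\lambda^2+Ch^{1/2}\mathcal N$. So
$\mathcal N\le3\lambda^2$, and for every $E\in\cF$
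\begin{equation}\label{Ev}
Ev=\sum qw+O_{L^2}(1),\qquad q\in\cP,\quad\|w\|\le C\lambda.
\end{equation}

\emph{Step 2: a norm that absorbs the logarithms.} Continue the collars of the faces
to $\rho_i=-\infty$. This embeds $P$ in a manifold $\hat P$ on which the $Z_i$ are
complete and commute. After extending the density, the $X_i$ generate commuting
unitary groups on $L^2(\hat P)$. Extend functions on $P$ by zero. Since the forward
flows preserve $P$, the spectral theorem gives
\[
\Bigl\langle\prod_ie^{-s_iA_i}w,w'\Bigr\rangle=\int e^{-is\cdot\eta}\,d\pi_{w,w'}(\eta)\qquad(s_i\ge0),
\]
where $\pi$ is the joint spectral measure. Define
\[
\tn w^2=\int(1+|\eta|)^{1/2}d\pi_{w,w}\simeq
\|w\|^2+\sum_i\int_0^1\|e^{hsX_i}w-w\|^2_{L^2(\hat P)}\,\frac{ds}{s^{3/2}}.
\]
The squared norm in the last integral equals $2\Re\langle w-e^{hsX_i}w,w\rangle$,
which is $O(s)$ for $w\in H^1$. So $\tn w$ is finite on $H^1$. The second expression
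also shows that $\tn{\phi w}\le C\tn w$ for smooth $\phi$, uniformly in $h$.

The operators in $\cP$ and the $(1+A_i)^{\pm1/2}$ are limits of averages of the
semi-groups. So in a pairing with $w'$ they may be replaced by their symbols, with
$\sqrt{-1}\,\eta_i$ in place of $A_i$. The symbol of $(1+A_i)^{1/2}$ has real part at
least $c(1+|\eta_i|)^{1/2}$. Hence
\begin{equation}\label{pos}
\tn w^2\le C\sum_i\Re\langle(1+A_i)^{1/2}w,w\rangle.
\end{equation}
By the Cauchy--Schwarz inequality,
$|\langle(1+A_j)^{1/2}r_i^{1/2}w,w'\rangle|\le C\tn w\,\tn{w'}$. Taking
$w'=r_i^{1/2}w$ and using \eqref{pos}, we get $\tn{r_i^{1/2}w}\le C\tn w$. Finally,
the symbol of each $q\in\cP$ is $O((1+|\eta|)^{1/4})$. So \eqref{Ev} gives
\begin{equation}\label{key}
|\langle Ev,w'\rangle|+|\langle r_i^{1/2}Ev,w'\rangle|\le C\lambda\,\tn{w'}\qquad(E\in\cF).
\end{equation}

\emph{Step 3: the commutator estimate.} Pair \eqref{veq} with $v$ and take imaginary
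parts. Since $L_1$ is symmetric, \eqref{key} gives
\begin{equation}\label{im}
|\Im\mu|\le C\lambda\,\tn v.
\end{equation}
Let $\Lambda=r_i^{1/2}a_i^{-1}$. By symmetry and \eqref{veq},
\[
\langle[L_1,\Lambda]v,v\rangle=(\bar\mu-\mu)\langle\Lambda v,v\rangle
+\langle\Lambda v,E_0v\rangle-\langle r_i^{1/2}a_i^{-1}E_0v,v\rangle.
\]
The operator $\Lambda$ is uniformly bounded for both $\|\cdot\|$ and $\tn\cdot$. So by
\eqref{key} and \eqref{im}, the right side is at most $C\lambda\tn v$ in modulus. By
\eqref{c2} and \eqref{key}, the left side is
$-\frac\lambda2\langle(1+A_i)^{1/2}v,v\rangle+O(\lambda\tn v)$. Sum over $i$ and use
\eqref{pos}. This gives $\tn v^2\le C\tn v$, so $\tn v\le C$. Now \eqref{im} yields
$|\Im\mu|\le C\lambda$.\qed

\appendix
\section{Proof of the Kernel Estimates}

\begin{proof}[Proof of Lemma~\ref{kernel}]
By scaling we may take $t=1$. Let $\Re\tau>0$. We have the formulas
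\begin{align*}
K^b_\tau f(z^2)&=(\pi\tau)^{-b}\int_{\bbR^{2b}}e^{-|w-ze_1|^2/\tau}f(|w|^2)\,dw\qquad(b\ge1),\\
K^0_\tau f(z^2)&=e^{-z^2/\tau}f(0)+\frac z{\pi\tau}\int_{\bbR^2}e^{-|w-ze_1|^2/\tau}\frac{w_1}{|w|^2}f(|w|^2)\,dw.
\end{align*}
To check them, expand $e^{2zw_1/\tau}$ and integrate over spheres; the result is
\eqref{Kb}.

Every $z$-derivative of the first kernel is $O(e^{-c|w-ze_1|^2})$. Since
$|z|\le|w|+|w-ze_1|$, every $z$-derivative of the second is
$O((1+|w|^{-1})e^{-c|w-ze_1|^2})$. The derivatives of $e^{-z^2/\tau}$ are
$O(e^{-cz^2})$. Also $\bigl||w|-|z|\bigr|\le|w-ze_1|$. So if we write
$K^b_\tau f(z^2)=\int f(s)\,k(z,ds)$, then
\[
\sup_z\int\bigl(1+\bigl|\sqrt s-|z|\bigr|\bigr)\,|\pa_z^jk(z,ds)|<\infty\qquad(j\ge0).
\]
The kernel in $y$ is a Schwartz function of $y-y'$, and satisfies the analogous
bound. Taking products gives the first estimate of the lemma.

For the second, note that $\Pi^b_11=1$. When differentiating at a point $(x,y)$ we
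may therefore subtract the constant $f(x,y)$ from $f$. It remains to use
\[
|f(x',y')-f(x,y)|\le[f]_\gamma\,(1+|y-y'|)\prod_i\bigl(1+|\sqrt{x_i'}-\sqrt{x_i}|\bigr).\qedhere
\]
\end{proof}

\end{document}
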